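\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}

\begin{document}

\title{A MAXIMUM PRINCIPLE PROOF OF SEMICONCAVITY PROPERTIES FOR WEAKLY
COUPLED HAMILTON--JACOBI SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider critical weakly coupled Hamilton--Jacobi systems with
locally Lipschitz, strictly convex Hamiltonians. Siconolfi and Zabad
showed that the components of a solution are superdifferentiable
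everywhere, and those of a subsolution on the Aubry set. We give a
one--page proof of this theorem by maximizing a single auxiliary
function. We also recover their algorithm and their result on isolated
points of the Aubry set from the comparison principle, and show that
superdifferentiability cannot be improved to differentiability.
\end{abstract}

\section{Introduction}

The object of this note is the system
\[
H_i(x,Du_i)+\sum_{j=1}^m a_{ij}u_j(x)=\alpha
\qquad\text{in }\T^N,\quad i=1,\dots,m,
\]
with convex coercive Hamiltonians and an irreducible coupling matrix
whose rows add up to zero. It can be solved for exactly one value of
$\alpha$, called critical, see \cite{CLLN}, \cite{MT}. Davini and
Zavidovique \cite{DZ} attached to the critical system an Aubry set $\A$,
and pointed out that the differentiability of subsolutions on $\A$, known
for a single equation, was missing for systems.

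Siconolfi and Zabad obtained one half of this property
\cite[Theorem 4.9]{SZ}. If the $H_i$ are locally Lipschitz and strictly
convex in the momentum, then each component of a critical subsolution has
nonempty superdifferential on $\A$, and each component of a critical
solution has nonempty superdifferential everywhere. Their proof starts
from optimal curves of discounted control problems. It confines these
curves to $\A$, using the strict subsolutions and the rigidity theorem of
\cite{DZ}, and follows them back to the Aubry sets of auxiliary Eikonal
equations. It ends by applying two regularity theorems of Fathi and
Siconolfi \cite{FS}.

One could shorten this route by quoting the semiconcavity of solutions to
scalar equations with Lipschitz, strictly convex Hamiltonian. That result
is due to Cannarsa and Soner \cite{CSo} and Sinestrari \cite{Si}, and is
the closest earlier work. Quoting it would only move the difficulty. Its
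proof, see \cite[Section 5.3]{CS}, passes to the Lagrangian, identifies
the solution with a value function and perturbs minimizing curves.

We prove the scalar property directly, with no Lagrangian, no curves and
no uniqueness theorem. We maximize a weighted second difference of the
solution, penalized by $\eps|h|+K|h|^2$, where $h$ is the increment. If
$h\ne0$ at the maximum, the conical term keeps two gradients $\eps$ apart,
so that strict convexity gives a fixed gain in the equation. The quadratic
term makes $h$ too short for the dependence on $x$ to absorb this gain.
Hence $h=0$, which is the required estimate.

Three--point auxiliary functions are classical. They come from Korevaar's
concavity maximum principle \cite{Ko} and from the semiconcavity estimates
of Ishii and Lions \cite{IL}; see \cite[Appendix]{HT} for a first order
version with $C^2$ data. What we add is the conical term, which lets
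strict convexity replace second order regularity in $x$. To pass from
solutions to subsolutions we touch from above with a maximal subsolution,
a device used for a different purpose in \cite[Lemma 4.2]{SZ}.

Section \ref{prel} fixes the setting. Section \ref{scalar} and the few
lines of Section \ref{semi} make up the proof of the main result, Theorem
\ref{main}. The rest of Section \ref{appl} is independent of that proof,
and treats the algorithm and the isolated points considered in \cite{SZ}.
The appendix exhibits a critical solution with a corner on $\A$.

\section{Preliminaries}\label{prel}

\subsection{Notations and basic results}

Functions on $\T^N$ are regarded as periodic functions on $\R^N$. Bold
letters stand for $\R^m$--valued objects, $\mathbf 1=(1,\dots,1)$, and
vector inequalities are meant componentwise.

The superdifferential $D^+v(x)$ is the set of $p\in\R^N$ such that
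\[
v(x+h)\le v(x)+p\cdot h+o(|h|)\qquad\text{as }h\to0 .
\]
Equivalently, $p$ is the gradient of a $C^1$ function touching $v$ from
above at $x$. We put $D^-v=-D^+(-v)$. A continuous function $v$ is a
(viscosity) subsolution of $F(x,Dv)=0$ if $F(x,\cdot)\le0$ on $D^+v(x)$
for all $x$. It is a supersolution if $F(x,\cdot)\ge0$ on $D^-v(x)$ for
all $x$, and a solution if it is both, see \cite{BCD}, \cite{Ba}.

By Rademacher's Theorem, a Lipschitz subsolution satisfies $F(x,Dv)\le0$
a.e. We will smooth it in the usual way.

\begin{lemma}\label{moll}
Let $v$ be $\ell$--Lipschitz with $F(x,Dv)\le0$ a.e., where $F$ is convex
in $p$, and $L$--Lipschitz in $x$ for $|p|\le\ell$. For every $\delta>0$
there is a smooth function $w$ on $\T^N$ with
\[
|w-v|\le\ell\delta,\qquad |Dw|\le\ell,\qquad F(x,Dw(x))\le L\delta .
\]
\end{lemma}

\begin{proof}
Take $w=\rho*v$, where $\rho$ is a smooth probability density supported in
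$\{|z|\le\delta\}$. The first two bounds are clear, and Jensen's
inequality gives
$F(x,Dw(x))\le\int F(x,Dv(x-z))\rho(z)\,dz\le L\delta$.
\end{proof}

\subsection{Setting of the problem}

Given $m\ge2$ and an $m\times m$ matrix $A=(a_{ij})$, we write the system
as
\begin{equation}\label{sys}\tag{HJ$\alpha$}
H_i(x,Du_i)+(A\uu)_i(x)=\alpha\qquad\text{in }\T^N,\quad i=1,\dots,m .
\end{equation}
The hypotheses are those of \cite{SZ}. Each
$H_i:\T^N\times\R^N\to\R$ is always assumed to be
\begin{itemize}
\item[(H1)] continuous;
\item[(H2)] convex in $p$;
\item[(H3)] coercive in $p$.
\end{itemize}
When explicitly stated, it is also
\begin{itemize}
\item[(H4)] strictly convex in $p$;
\item[(H5)] locally Lipschitz in $(x,p)$.
\end{itemize}
On the matrix we require:
\begin{itemize}
\item[(A1)] $a_{ij}\le0$ for $i\ne j$;
\item[(A2)] $A\mathbf 1=0$;
\item[(A3)] if $\emptyset\ne W\subsetneq\{1,\dots,m\}$, then $a_{ij}<0$
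for some $i\in W$, $j\notin W$.
\end{itemize}

A continuous $\uu$ is a (sub)solution of \eqref{sys} if each $u_i$ is a
(sub)solution of the $i$--th equation, with $(A\uu)_i$ read as a given
function of $x$. The critical value $\beta$ is the least $\alpha$ for
which subsolutions exist, and the word \emph{critical} refers to
$\alpha=\beta$.

Under (H1)--(H3) the coercivity is uniform in $x$. As is standard,
subsolutions of $H_i(x,Dv)=C$ are then Lipschitz, with a constant
depending only on $H_i$ and $C$, see \cite{BCD}, \cite{Ba}. Since $A\uu$
is bounded, every subsolution $\uu$ of the system is Lipschitz.

We take the definition of $\A$ from \cite[Definition 2.9]{SZ}.

\begin{definition}\label{aubry}
A point $y$ lies in the \emph{Aubry set} $\A$ if, for every critical
subsolution $\uu$, the maximal critical subsolution with value $\uu(y)$ at
$y$ is a solution on all of $\T^N$.
\end{definition}

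Thus, for $y\in\A$ and any critical subsolution $\uu$, there is a critical
solution $\vv$ with
\begin{equation}\label{touch}
\uu\le\vv\quad\text{in }\T^N,\qquad \uu(y)=\vv(y).
\end{equation}
Nothing else about $\A$ is used in the main theorem.

\section{The scalar estimate}\label{scalar}

\begin{proposition}\label{key}
Let $F:\T^N\times\R^N\to\R$ be locally Lipschitz and strictly convex in
$p$, and let $v$ be a Lipschitz solution of $F(x,Dv)=0$ in $\T^N$. Then
$D^+v(x)\ne\emptyset$ for every $x$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. Let $\ell\ge\eps$ be a Lipschitz constant for $v$, and $L>0$
one for $F$ on $\{|p|\le\ell\}$. By strict convexity and compactness there
is $g>0$ such that, for all $x$,
\begin{equation}\label{gap}
2F\Big(x,\frac{p+q}2\Big)\le F(x,p)+F(x,q)-g
\qquad\text{if }|p|,|q|\le\ell,\ \ |p-q|\ge\eps .
\end{equation}
Set $K=4L\ell/g$. Given $\lambda\in(0,1)$ and $0<\delta<\lambda g/(4L)$,
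take $w$ from Lemma \ref{moll} and define
\[
\Phi(x,h)=\lambda w(x+h)+w(x-\lambda h)-(1+\lambda)v(x)
-\lambda\big(\eps|h|+K|h|^2\big).
\]
As $v$ and $w$ are bounded, $\Phi$ attains its maximum over
$\T^N\times\R^N$ at some point $(x_0,h_0)$. We claim that $h_0=0$.

Suppose not, and put $p=Dw(x_0+h_0)$, $q=Dw(x_0-\lambda h_0)$.
Differentiating in $h$ we find $p-q=(\eps+2K|h_0|)\,h_0/|h_0|$. Since
$|p|,|q|\le\ell$, this yields
\begin{equation}\label{first}
|p-q|\ge\eps,\qquad |h_0|\le\frac{\ell}{K}=\frac g{4L}.
\end{equation}
Maximality in $x$ shows that $D^-v(x_0)$ contains the vector
\[
r=\frac{\lambda p+q}{1+\lambda}
=\frac{2\lambda}{1+\lambda}\,\frac{p+q}2+\frac{1-\lambda}{1+\lambda}\,q .
\]
We use in turn the supersolution property, convexity, \eqref{gap}, Lemma
\ref{moll} at the points $x_0+h_0$ and $x_0-\lambda h_0$, and
\eqref{first}:
\begin{align*}
0\le(1+\lambda)F(x_0,r)
&\le2\lambda F\Big(x_0,\frac{p+q}2\Big)+(1-\lambda)F(x_0,q)\\
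&\le\lambda F(x_0,p)+F(x_0,q)-\lambda g\\
&\le\lambda L(\delta+|h_0|)+L(\delta+\lambda|h_0|)-\lambda g\\
&\le2L\delta-\lambda g/2<0 .
\end{align*}
This contradiction proves the claim.

Therefore $\Phi\le\Phi(x_0,0)\le2\ell\delta$ everywhere. Sending $\delta$
to $0$ and dividing by $\lambda$, we get for all $x$ and $h$
\begin{equation}\label{three}
v(x+h)-v(x)\le\frac{v(x)-v(x-\lambda h)}{\lambda}+\eps|h|+K|h|^2 .
\end{equation}
The constant $K$ does not depend on $\lambda$. If $v$ is differentiable at
$x$, we can thus let $\lambda\to0$ and obtain, with $\xi=Dv(x)$,
\begin{equation}\label{upper}
v(x+h)\le v(x)+\xi\cdot h+\eps|h|+K|h|^2\qquad\text{for all }h .
\end{equation}
For an arbitrary $x$, choose differentiability points $x_n\to x$ such that
$Dv(x_n)$ converges to some $\xi$. Then \eqref{upper} passes to the limit,
for every $\eps>0$ and the corresponding $K$. Hence $\xi\in D^+v(x)$.
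\end{proof}

\section{Applications to the critical system}\label{appl}

\subsection{Superdifferentiability of critical subsolutions}\label{semi}

\begin{theorem}\label{main}
Assume {\rm(H4)} and {\rm(H5)}, and let $\uu$ be a critical subsolution.
Then
\[
D^+u_i(x)\ne\emptyset\qquad\text{for all }x\in\A,\ i=1,\dots,m .
\]
When $\uu$ is a critical solution, the same holds for all $x\in\T^N$.
\end{theorem}

\begin{proof}
Let $\uu$ be a solution. Since it is Lipschitz, Proposition \ref{key}
applies to $v=u_i$ and $F(x,p)=H_i(x,p)+(A\uu)_i(x)-\beta$.

Now let $\uu$ be a subsolution and $y\in\A$. For the solution $\vv$ in
\eqref{touch}, the component $v_i$ touches $u_i$ from above at $y$. So
$D^+u_i(y)\supseteq D^+v_i(y)\ne\emptyset$.
\end{proof}

\begin{rem}
The proof gives more than the statement. Write $K_\eps$ for the constant
in \eqref{three}, and take the infimum over $\eps$. The resulting
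inequality says that each component of a critical solution is semiconcave,
in the sense of \cite{CS}, with modulus
$\omega(t)=\inf_{\eps>0}(\eps+K_\eps t)$.
\end{rem}

\subsection{Algorithm}

In this subsection and the next, (H4) and (H5) are not assumed. Following
\cite{SZ}, we associate to a critical subsolution $\ww$ and an index $i$
the scalar equation
\begin{equation}\label{disc}
a_{ii}v+H_i(x,Dv)+\sum_{j\ne i}a_{ij}w_j(x)=\beta\qquad\text{in }\T^N,
\end{equation}
where $a_{ii}>0$ by (A1)--(A3). We use three textbook facts about it, see
\cite{BCD}, \cite{Ba}: it has a solution; every subsolution lies below
every supersolution; and a Lipschitz function satisfying it a.e.\ with the
sign $\le$ is a subsolution.

Let $T_i\ww$ be obtained from $\ww$ by replacing $w_i$ with the solution
of \eqref{disc}. If $\vv\ge\ww$ is a critical solution, then $v_i$ is a
supersolution of \eqref{disc} by (A1), while $w_i$ is a subsolution. Hence
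\begin{equation}\label{squeeze}
\ww\le T_i\ww\le\vv .
\end{equation}
Moreover $T_i\ww$ is again a critical subsolution, because raising the
$i$--th component does not increase the left side of the other equations.
These remarks give the result of \cite[Section 3.1]{SZ} without the
rigidity theorem, and identify the limit.

\begin{proposition}
Let $\ww^0$ be a critical subsolution and
$\ww^n=T_m\cdots T_1\ww^{n-1}$. The $\ww^n$ form a nondecreasing sequence
of critical subsolutions, all equal to $\ww^0$ on $\A$. They converge
uniformly to the least critical solution above $\ww^0$.
\end{proposition}

\begin{proof}
By \eqref{squeeze}, $\ww^{n-1}\le\ww^n\le\vv$ for every critical solution
$\vv\ge\ww^0$. Such a $\vv$ exists: take a critical solution (\cite{CLLN},
\cite{MT}) and add a large multiple of $\mathbf 1$. The sequence is thus
monotone and bounded, hence equi--Lipschitz and uniformly convergent. By
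stability of viscosity solutions in \eqref{disc}, the limit is a critical
solution, and it lies below every such $\vv$. For $y\in\A$, choosing $\vv$
as in \eqref{touch} gives $\ww^n(y)=\ww^0(y)$.
\end{proof}

\subsection{Equilibria}

Let $\mathbf o$ be the vector with $\mathbf oA=0$ and
$\mathbf o\cdot\mathbf 1=1$. A point $y$ is an \emph{equilibrium} if
$\sum_io_i\min_pH_i(y,p)=\beta$. We reprove \cite[Proposition 4.3]{SZ}
with a cutoff function in place of optimal curves.

As in \cite{SZ}, we rely here on the following theorem of \cite{DZ}. There
is a critical subsolution $\ww$, smooth outside the closed set $\A$, such
that $H_i(x,Dw_i)+(A\ww)_i<\beta$ in $\T^N\setminus\A$ for every $i$.

\begin{proposition}
If $y$ is an isolated point of $\A$, then it is an equilibrium.
\end{proposition}

\begin{proof}
Take $\ww$ as above, fix $i$, and put
$F(x,p)=H_i(x,p)+(A\ww)_i(x)-\beta$. Equation \eqref{disc} then reads
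$a_{ii}(v-w_i)+F(x,Dv)=0$. It suffices to show that $\min_pF(y,p)=0$,
since we can then multiply by $o_i$ and sum over $i$. The inequality $\le$
holds because $Dw_i$ is bounded and $F(x,Dw_i)\le0$ a.e.

Suppose that $F(y,p)<0$ for some $p$, and let
$\psi(x)=w_i(y)+\eta+p\cdot(x-y)$. For small $\eta>0$ we have
$a_{ii}(\psi-w_i)+F(x,p)\le0$ in a small ball $B$ around $y$ with
$B\cap\A=\{y\}$. Take a smooth $\chi:\T^N\to[0,1]$, supported in $B$ and
equal to $1$ near $y$, and set
\[
\phi=w_i+\eps\chi\,(\psi-w_i),\qquad 0<\eps<1 .
\]
Outside the support of $D\chi$, convexity gives
$a_{ii}(\phi-w_i)+F(x,D\phi)\le0$ a.e. On that support, which is compact
and disjoint from $\A$, $F(x,Dw_i)$ is at most a negative constant, so the
same inequality holds when $\eps$ is small.

Thus $\phi$ is a subsolution of \eqref{disc}, and $\phi\le v_i$ for every
critical solution $\vv\ge\ww$. Since $\phi(y)=w_i(y)+\eps\eta$, this
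contradicts \eqref{touch}.
\end{proof}

\appendix

\section{A corner on the Aubry set}

We show that, under the hypotheses of Theorem \ref{main}, a critical
solution need not be differentiable on $\A$. We work on the circle
$\R/2\mathbb Z$, represented by $[-1,1]$, with $m=2$, $a_{11}=a_{22}=1$,
$a_{12}=a_{21}=-1$ and
\[
H_1(x,p)=\frac{p^2-x^2}2-|x|+\frac12,\qquad
H_2(x,p)=\frac{p^2-(1-|x|)^2}2+|x|-\frac12 .
\]
Conditions (H1)--(H5) and (A1)--(A3) hold. Let $v_1=x^2/2$ and
$v_2=(1-|x|)^2/2$, so that $v_1-v_2=|x|-1/2$. The only corners are at
$x=\pm1$ for $v_1$ and at $x=0$ for $v_2$. At a corner the
superdifferential is $[-1,1]$ and the subdifferential is empty. It follows
that $\vv$ solves \eqref{sys} with $\alpha=0$.

\begin{proposition}
For this system $\beta=0$, the critical subsolutions are the functions
$\vv+c\mathbf 1$ with $c\in\R$, and $\A$ is the whole circle. In
particular, no critical subsolution is differentiable at every point of
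$\A$.
\end{proposition}

\begin{proof}
Let $\uu$ be a subsolution for some $\alpha\le0$, and put
$\mathbf z=\uu-\vv$. Almost everywhere in $(0,1)$ we have
\begin{align*}
x\,z_1'+\tfrac12(z_1')^2+z_1-z_2&\le\alpha,\\
(x-1)\,z_2'+\tfrac12(z_2')^2+z_2-z_1&\le\alpha .
\end{align*}
Multiplying the first line by $1-x$, the second by $x$, and adding, we get
\[
\big(x(1-x)(z_1-z_2)\big)'+\tfrac12(1-x)(z_1')^2+\tfrac12x(z_2')^2
\le\alpha .
\]
The first term has integral zero over $(0,1)$. Hence $\alpha=0$ and $z_1$,
$z_2$ are constant on $[0,1]$, and the two inequalities then give
$z_1=z_2$. The data are even in $x$, so the same holds on $[-1,0]$. Every
critical subsolution is therefore of the form $\vv+c\mathbf 1$, hence a
solution, and Definition \ref{aubry} is satisfied at every point.
\end{proof}

These Hamiltonians are only Lipschitz in $x$. The example does not settle
the differentiability question for smooth Hamiltonians.

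\end{document}
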